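\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{tr}

\newcommand{\dbar}{\overline\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}

\begin{document}

\title[Curves on threefolds with trivial canonical bundle]{Every compact Riemann surface lies on a compact complex threefold with trivial canonical bundle}
\author{Claude}
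\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every compact Riemann surface of genus at least two embeds, as an infinitesimally rigid curve, in a compact complex threefold with trivial canonical bundle. The threefold is a twisted quotient of $\SL(2,\C)$ in the sense of Ghys; it is not K\"ahler.
\medskip

\noindent
\textsc{R\'esum\'e.}\, Nous d\'emontrons que toute surface de Riemann compacte de genre au moins deux se plonge, comme courbe infinit\'esimalement rigide, dans une vari\'et\'e complexe compacte de dimension trois \`a fibr\'e canonique trivial. Cette vari\'et\'e est un quotient tordu de $\SL(2,\C)$ au sens de Ghys~; elle n'est pas k\"ahl\'erienne.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a compact connected Riemann surface of genus $g\geq 2$, with canonical bundle $K_X$. Suppose that $X$ is embedded in a compact complex manifold $M$ with trivial canonical bundle. Then the normal bundle $N$ of $X$ has determinant $K_X$. If $M$ is a surface, it is a projective K3 surface or an abelian surface. The general curve of genus $g$ lies on a K3 surface exactly when $g\leq 9$ or $g=11$ \cite{MM}, \cite{Mu}, and a count of parameters shows that a very general curve of genus $g\geq 12$ lies on no surface of either kind. If $M$ is a threefold, then $\chi(N)=0$, so one expects $X$ to be isolated in $M$. The curve is called \emph{infinitesimally rigid} if $H^0(X,N)=0$. This leads to two questions:
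\begin{enumerate}
\item Which compact Riemann surfaces lie on a compact complex threefold with trivial canonical bundle?
\item Which of them occur there as infinitesimally rigid curves?
\end{enumerate}

On complete intersection Calabi--Yau threefolds, rigid curves of low genus were constructed by Kley \cite{Kl} and Knutsen \cite{Kn}, starting from curves on K3 surfaces. Another supply of threefolds with trivial canonical bundle consists of the quotients $\Gamma\backslash\SL(2,\C)$ by cocompact lattices. Huckleberry and Winkelmann \cite{HW} and Ghys \cite{Gh} asked whether these contain any curve of genus at least two; see also \cite{CDHL}. A first example was found by Biswas, Dumitrescu, Heller and Heller \cite{BDHH}. Lin and Markovi\'c \cite{LM} then showed that, for every $\Gamma$ and all large $g$, the curves with a nonconstant map to $\Gamma\backslash\SL(2,\C)$ are dense in the moduli space. A very general curve, however, maps to none of these quotients (see Proposition \ref{prop:homog}).

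Ghys \cite{Gh} described the deformations of $\Gamma\backslash\SL(2,\C)$. They arise by letting $\Gamma$ act also on the right, through a homomorphism $u\colon\Gamma\to\SL(2,\C)$. We use the twisted quotients $M(\Gamma,u)$ for which $u$ is unitary.

The main result, Theorem \ref{thm:main}, answers both questions: \emph{every} compact Riemann surface of genus $g\geq2$ embeds in some $M(\Gamma,u)$ as an infinitesimally rigid curve, and the embedding is injective on fundamental groups. Curves of genus zero or one lie on the product of a Kummer surface and an elliptic curve. Hence three is the smallest dimension in which compact complex manifolds with trivial canonical bundle contain all curves. We stress that $M(\Gamma,u)$ is not K\"ahler and has infinite fundamental group. The two questions for projective threefolds, or for simply connected ones, are not settled here.

The curve is obtained from a quasi-Fuchsian representation whose flat bundle over $X$ is stable. The theorem of Narasimhan and Seshadri then provides the unitary twist. Since stability is an open condition, a dense set of representations is enough to reach every $X$.

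Section \ref{sec:prelim} sets up the twisted quotients and their relation with stable bundles. In Section \ref{sec:qf} we find an open set of quasi-Fuchsian representations for which the resulting curve is embedded and rigid. In Section \ref{sec:main} we use circle packings to place one of these representations in a cocompact lattice to which the twist extends. Section \ref{sec:homog} shows that the twist cannot be omitted.

\section{Preliminaries}\label{sec:prelim}

\subsection{Twisted quotients of $\SL(2,\C)$}

Let $\Gamma\subset\SL(2,\C)$ be a torsion-free cocompact lattice, and let $u\colon\Gamma\to\SU(2)$ be a homomorphism. Following \cite{Gh}, let $\Gamma$ act on $\SL(2,\C)$ by
\begin{equation}\label{eq:action}
\lambda\cdot A\,=\,\lambda\, A\, u(\lambda)^{-1}\, ,
\end{equation}
and denote the quotient by $M(\Gamma,u)$.

\begin{lemma}\label{lem:quotient}
The action \eqref{eq:action} is free, properly discontinuous and cocompact. The compact complex threefold $M(\Gamma,u)$ has trivial canonical bundle and fundamental group $\Gamma$. It contains no compact hypersurface and is not K\"ahler.
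\end{lemma}

\begin{proof}
The projection $\SL(2,\C)\to\SL(2,\C)/\SU(2)=\Hy^3$ is proper, and it carries \eqref{eq:action} to the usual action of $\Gamma$ on hyperbolic space. This gives the first assertion. The group $\SL(2,\C)$ is simply connected and has a bi-invariant holomorphic volume form, which gives the second.

Let $\theta_1,\theta_2,\theta_3$ be the left invariant holomorphic $1$--forms dual to a basis $e_1,e_2,e_3$ of $\mathfrak{su}(2)$ satisfying $[e_1,e_2]=e_3$ and its cyclic permutations. The Hermitian form $\omega=\sqrt{-1}\sum_j\theta_j\wedge\overline\theta_j$ descends to $M(\Gamma,u)$. The Maurer--Cartan equations give
\[
\omega^2\,=\,2\sqrt{-1}\,\partial\dbar\omega\, .
\]
Thus $\omega^2$ is exact. Its integral over a compact hypersurface, or against a K\"ahler form, would be both zero and positive.
\end{proof}

\subsection{Flat bundles and equivariant maps}\label{sec:flat}

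Write $X=\Hy/\pi$, where $\Hy$ is the upper half-plane and $\pi=\pi_1(X)$. Set
\[
\mathcal R\,:=\,\Hom(\pi,\SL(2,\C))\, .
\]
For $\rho\in\mathcal R$, let $V_\rho=(\Hy\times\C^2)/\pi$ be the associated holomorphic bundle on $X$, and let $\nabla^\rho$ be its flat connection. Trace-free endomorphisms are denoted by $\End_0$. Near an irreducible $\rho$, the space $\mathcal R$ is a complex manifold, and its tangent space is the space of cocycles $Z^1(\pi,\mathfrak{sl}(2,\C))$ \cite{Go}. In particular, this tangent space surjects onto $H^1_{\rm dR}(X,\End_0V_\rho)$.

By the theorem of Narasimhan and Seshadri \cite{NS}, \cite{Do}, a rank two bundle with trivial determinant is stable if and only if it is isomorphic to $V_u$ for an irreducible $u\colon\pi\to\SU(2)$, and then $u$ is unique up to conjugation.

Suppose that $V_\rho$ is stable, and let $u_\rho$ be the corresponding unitary representation. An isomorphism $V_{u_\rho}\to V_\rho$ has constant determinant, which we normalize to be $1$. It is then a holomorphic map
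\begin{equation}\label{eq:F}
F_\rho\,\colon\,\Hy\,\longrightarrow\,\SL(2,\C)\, ,\qquad
F_\rho(\gamma z)\,=\,\rho(\gamma)\,F_\rho(z)\,u_\rho(\gamma)^{-1}\quad(\gamma\in\pi)\, .
\end{equation}
Stable bundles are simple, so $F_\rho$ is unique up to right multiplication by a constant in $\SU(2)$. The difference between $\nabla^\rho$ and the flat unitary connection is a Higgs field
\[
\Phi_\rho\,\in\,H^0(X,\End_0V_\rho\otimes K_X)\, .
\]
Transported to $V_{u_\rho}$, it equals $F_\rho^{-1}dF_\rho$.

We need the well-known continuity of the unitary structure.

\begin{lemma}\label{lem:cont}
Let $V$ be a $C^\infty$ bundle of rank two on $X$ with trivialized determinant. Let $\dbar_n$ be Dolbeault operators on $V$, compatible with this trivialization, which converge in $C^\infty$ to a stable operator $\dbar_\infty$. Then $\dbar_n$ is stable for large $n$, and its flat Hermitian metric of determinant one converges in $C^\infty$ to that of $\dbar_\infty$.
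\end{lemma}

\begin{proof}
Consider the equation for the vanishing of the curvature of the Chern connection. At the flat metric of $\dbar_\infty$, its linearization with respect to the metric is the Laplacian on trace-free Hermitian endomorphisms. This operator is invertible, because the unitary connection is irreducible. The implicit function theorem and elliptic regularity give flat metrics for $\dbar_n$ with the stated convergence. Their monodromy is irreducible for large $n$, so $\dbar_n$ is stable.
\end{proof}

\subsection{The normal bundle}

\begin{definition}\label{def:regular}
A representation $\rho\in\mathcal R$ is called \emph{regular} if $V_\rho$ is stable and the linear map
\begin{equation}\label{eq:regular}
H^0(X,\End_0V_\rho\otimes K_X)\,\longrightarrow\,H^0(X,K_X^{2})\, ,\qquad
\delta\,\longmapsto\,\Tr(\Phi_\rho\,\delta)
\end{equation}
is an isomorphism. Both spaces have dimension $3g-3$.
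\end{definition}

\begin{lemma}\label{lem:normal}
Let $\rho$ be regular. Assume that $\rho(\pi)\subset\Gamma$ and $u\circ\rho=u_\rho$, so that $F_\rho$ descends to a holomorphic map $f\colon X\to M(\Gamma,u)$. If $f$ is an immersion, then its normal bundle $N$ satisfies
\[
H^0(X,N)\,=\,0\,=\,H^1(X,N)\, .
\]
\end{lemma}

\begin{proof}
In the left invariant trivialization of the tangent bundle of $\SL(2,\C)$, an element $\lambda\in\Gamma$ acts by conjugation with $u(\lambda)$. Hence the normal sequence reads
\[
0\,\longrightarrow\,TX\,\stackrel{\Phi_\rho}{\longrightarrow}\,\End_0V_\rho\,\longrightarrow\,N\,\longrightarrow\,0\, .
\]
We have $H^0(X,\End_0V_\rho)=0$ by stability. The induced map $H^1(X,TX)\to H^1(X,\End_0V_\rho)$ is Serre dual to \eqref{eq:regular}, so it is an isomorphism. The long exact sequence of cohomology gives the result.
\end{proof}

\subsection{Quasi-Fuchsian representations}\label{sec:qfprelim}

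Fix a lift $\rho_0\colon\pi\to\SL(2,\R)$ of the action of $\pi$ on $\Hy$. A representation $\rho\in\mathcal R$ is quasi-Fuchsian if there is a quasiconformal homeomorphism $\varphi_\rho$ of $\C\mathbb P^1$ such that
\begin{equation}\label{eq:qc}
\rho(\gamma)\circ\varphi_\rho\,=\,\varphi_\rho\circ\rho_0(\gamma)\qquad(\gamma\in\pi)\, .
\end{equation}
By quasiconformal stability \cite{Ma}, these representations form an open subset $\mathcal Q\subset\mathcal R$, and $\varphi_\rho$ can be chosen to converge uniformly to the identity as $\rho\to\rho_0$.

\section{Quasi-Fuchsian connections on stable bundles}\label{sec:qf}

The bundle $V:=V_{\rho_0}$ is unstable. Indeed, the lines $\C\cdot(z,1)^t$, for $z\in\Hy$, define a holomorphic line subbundle $L\subset V$ with
\[
L^{-2}\,=\,\Hom(L,V/L)\,=\,TX\, ,
\]
so that $L$ has degree $g-1$. We shall move $\rho_0$ in a direction in which the bundle becomes stable. The following standard fact is used to choose the direction.

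\begin{lemma}\label{lem:ext}
There is a class $e\in H^1(X,TX)$ for which the corresponding extension
\[
0\,\longrightarrow\,L^{-1}\,\longrightarrow\,E\,\longrightarrow\,L\,\longrightarrow\,0
\]
is stable.
\end{lemma}

\begin{proof}
A line subbundle of $E$ of nonnegative degree maps nontrivially to $L$. So it is of the form $L(-D)$, with $D$ effective of degree at most $g-1$, and $e$ lies in the kernel of
\[
H^1(X,TX)\,\longrightarrow\,H^1(X,TX(D))\, .
\]
This remains true if $D$ is enlarged to have degree $g-1$. The kernel then has dimension $g-1$, and $D$ varies in a family of dimension $g-1$. Thus the classes of non-stable extensions form a set of dimension at most $2g-2<3g-3$.
\end{proof}

For $\rho$ near $\rho_0$, choose $C^\infty$ isomorphisms $V\cong V_\rho$ of determinant one, depending smoothly on $\rho$ and equal to the identity at $\rho_0$. Equivalently, writing $V_z$ for the fiber of $V$ over the image of $z\in\Hy$, we have isomorphisms
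\begin{equation}\label{eq:P}
P_\rho(z)\,\colon\,V_z\,\longrightarrow\,\C^2\, ,\qquad P_\rho(\gamma z)\,=\,\rho(\gamma)P_\rho(z)\, ,
\end{equation}
which are smooth in $(\rho,z)$. In this way $\nabla^\rho$ becomes a flat connection on $V$. Fix a $C^\infty$ splitting $V=L\oplus L^{-1}$, and write the $(0,1)$--part of $\nabla^\rho$ as
\begin{equation}\label{eq:dbar}
\dbar^\rho\,=\,\begin{pmatrix}\dbar_L+a(\rho)&b(\rho)\\ c(\rho)&\dbar_{L^{-1}}-a(\rho)\end{pmatrix}.
\end{equation}
Here $a(\rho_0)=0$ and $c(\rho_0)=0$, and $c(\rho)$ is a $(0,1)$--form with values in $TX$.

\begin{lemma}\label{lem:direction}
The linear map $T_{\rho_0}\mathcal R\to H^1(X,TX)$ defined by $v\mapsto[dc(v)]$ is surjective.
\end{lemma}

\begin{proof}
The derivatives of $\nabla^\rho$ at $\rho_0$ are closed $1$--forms with values in $\End_0V$, and they represent every class in $H^1_{\rm dR}(X,\End_0V)$. The form $dc(v)$ is obtained from such a derivative by taking the $(0,1)$--part and applying the holomorphic projection $\End_0V\to\Hom(L,V/L)=TX$. This operation sends exact forms to $\dbar$--exact forms. So it suffices to show that the induced map
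\begin{equation}\label{eq:induced}
H^1_{\rm dR}(X,\End_0V)\,\longrightarrow\,H^1(X,TX)
\end{equation}
is surjective.

We use the Eichler--Shimura forms. The matrix
\[
\nu(z)\,=\,\begin{pmatrix}z&-z^2\\1&-z\end{pmatrix}
\]
satisfies $\rho_0(\gamma)\nu(z)\rho_0(\gamma)^{-1}=\nu(\gamma z)/\gamma'(z)$. Therefore, for $q=q(z)dz^2\in H^0(X,K_X^2)$, the closed form $q(z)\nu(z)dz$ is $\rho_0$--equivariant. Since $\rho_0$ is real, the same is true of its complex conjugate $\overline{q(z)}\nu(\overline z)d\overline z$. Now
\[
\nu(\overline z)\,(z,1)^t\,=\,(z-\overline z)\,(\overline z,1)^t\, ,
\]
so \eqref{eq:induced} sends this conjugate form to the class of
\[
4\,({\rm Im}\,z)^2\,\overline{q(z)}\;d\overline z\otimes\frac{\partial}{\partial z}\, .
\]
The Serre pairing of this class with $q$ is nonzero if $q\neq0$. By counting dimensions, these classes fill $H^1(X,TX)$.
\end{proof}

\begin{theorem}\label{thm:embedding}
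There is a nonempty open subset $\mathcal U\subset\mathcal Q$ such that, for every $\rho\in\mathcal U$, the bundle $V_\rho$ is stable and the map $F_\rho$ in \eqref{eq:F} is an injective immersion.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:direction}, there is a smooth path $\rho(t)$ in $\mathcal R$, with $\rho(0)=\rho_0$, such that
\[
\mu\,:=\,\frac{d}{dt}\Big|_{t=0}c(\rho(t))
\]
represents the class $e$ of Lemma \ref{lem:ext}. Fix a Riemannian metric on $\mathcal R$ near $\rho_0$, and let $\mathcal B_t$ be the open ball of radius $t^2$ around $\rho(t)$. We claim that $\mathcal U=\mathcal B_t$ has the required properties for all small $t>0$.

It is enough to take arbitrary sequences $t_n\to0^+$ and $\rho_n\in\mathcal B_{t_n}$, and to verify the properties for $\rho_n$ with $n$ large. Note that $c(\rho_n)/t_n\to\mu$ in $C^\infty$.

First we rescale the holomorphic structure; this is the differential-geometric form of Langton's elementary transformation \cite{Lan}. Put
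\[
T_n\,=\,\begin{pmatrix}t_n^{-1/2}&0\\0&t_n^{1/2}\end{pmatrix}
\]
with respect to $V=L\oplus L^{-1}$. From \eqref{eq:dbar} we get
\[
\dbar_n\,:=\,T_n^{-1}\circ\dbar^{\rho_n}\circ T_n
\,=\,\begin{pmatrix}\dbar_L+a(\rho_n)&t_n\,b(\rho_n)\\ c(\rho_n)/t_n&\dbar_{L^{-1}}-a(\rho_n)\end{pmatrix},
\]
and these operators converge in $C^\infty$ to
\[
\dbar_\infty\,=\,\begin{pmatrix}\dbar_L&0\\ \mu&\dbar_{L^{-1}}\end{pmatrix}.
\]
The limit defines the stable bundle $E$ of Lemma \ref{lem:ext}. By Lemma \ref{lem:cont}, the bundle $V_{\rho_n}\cong(V,\dbar_n)$ is stable for large $n$, and the flat unitary connections converge. We may therefore choose parallel unitary trivializations of determinant one
\[
Q_n(z)\,\colon\,V_z\,\longrightarrow\,\C^2\, ,\qquad Q_n(\gamma z)\,=\,u_n(\gamma)Q_n(z)\, ,\quad u_n(\gamma)\in\SU(2)\, ,
\]
which converge, locally uniformly on $\Hy$, to such a trivialization $Q_\infty$ for $\dbar_\infty$.

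With $P_\rho$ as in \eqref{eq:P}, we have $F_{\rho_n}=P_{\rho_n}T_nQ_n^{-1}$. Hence the holomorphic matrix valued functions
\[
G_n\,:=\,t_n^{1/2}\,F_{\rho_n}
\]
converge locally uniformly on $\Hy$ to
\[
G_\infty\,=\,P_{\rho_0}\begin{pmatrix}1&0\\0&0\end{pmatrix}Q_\infty^{-1}\, .
\]
The matrix $G_\infty(z)$ has rank one, and its image is the line $\C\cdot(z,1)^t$. So $z$ is the ratio of the two entries of any nonzero column of $G_\infty(z)$. It follows that $G_\infty$ is an injective holomorphic immersion.

Fix a compact set $C\subset\Hy$ whose translates under $\pi$ cover $\Hy$. For large $n$, the derivative of $G_n$ has no zero on $C$. By \eqref{eq:F}, the map $F_{\rho_n}$ is then an immersion on all of $\Hy$.

Suppose now that $G_n(x_n)=G_n(y_n)$, with $x_n\neq y_n$, for infinitely many $n$. By equivariance we may assume that $x_n\in C$. Write $y_n=\gamma_nw_n$, with $\gamma_n\in\pi$ and $w_n\in C$. After passing to a subsequence, $x_n\to x$ and $w_n\to w$, and the elements $\gamma_n$ are either all equal or pairwise distinct.

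In the first case $y_n$ converges, and its limit is $x$ because $G_\infty$ is injective. Then
\[
0\,=\,\frac{G_n(x_n)-G_n(y_n)}{x_n-y_n}\,\longrightarrow\,G_\infty'(x)\,\neq\,0\, ,
\]
which is absurd.

In the second case, choose $\xi\in\C^2$ with $G_\infty(w)\xi\neq0$, and set $v_n=G_n(w_n)\xi$. The vectors $v_n$ converge to a nonzero multiple of $(w,1)^t$. By \eqref{eq:F},
\begin{equation}\label{eq:bounded}
\rho_n(\gamma_n)\,v_n\,=\,G_n(x_n)\,u_n(\gamma_n)\,\xi\, .
\end{equation}
The right-hand side is bounded, since $u_n$ is unitary.

We show that the left-hand side is unbounded. Let $\Delta$ be a relatively compact disc in $\Hy$ centered at $w$. As the $\gamma_n$ are distinct, the spherical diameter of $\rho_0(\gamma_n)(\Delta)$ tends to zero. The homeomorphisms $\varphi_n=\varphi_{\rho_n}$ in \eqref{eq:qc} converge uniformly to the identity. So, for large $n$, the set $\varphi_n(\Delta)$ contains a fixed disc $\Delta'$ around $w$, and the spherical diameter of
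\[
\rho_n(\gamma_n)(\Delta')\,\subset\,\varphi_n\big(\rho_0(\gamma_n)(\Delta)\big)
\]
tends to zero. By Cauchy's estimate, the spherical derivative of the M\"obius transformation $\rho_n(\gamma_n)$ at the point $[v_n]$ tends to zero. This derivative equals
\[
\frac{|v_n|^2}{|\rho_n(\gamma_n)v_n|^2}\, .
\]
Hence $|\rho_n(\gamma_n)v_n|\to\infty$, in contradiction with \eqref{eq:bounded}. Thus $F_{\rho_n}$ is injective for all large $n$.
\end{proof}

\begin{proposition}\label{prop:regular}
The regular representations form an open and dense subset of $\mathcal U$.
\end{proposition}

\begin{proof}
Let $\rho_n\to\rho$ in $\mathcal U$, with no $\rho_n$ regular. Identify the $C^\infty$ bundles underlying $V_{\rho_n}$ and $V_\rho$ so that the flat connections converge. By Lemma \ref{lem:cont}, we have $\Phi_{\rho_n}\to\Phi_\rho$. Take elements of norm one in the kernels of the maps \eqref{eq:regular} for $\rho_n$. By elliptic estimates, a subsequence converges to a nonzero element of the kernel for $\rho$. This proves openness.

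For density, let $\mathcal W\subset\mathcal U$ be open and nonempty. For $\rho\in\mathcal W$, stability gives $H^1(X,\End_0V_\rho\otimes K_X)=0$, so the map
\[
H^1_{\rm dR}(X,\End_0V_\rho)\,\longrightarrow\,H^1(X,\End_0V_\rho)
\]
is surjective. Therefore the bundles $V_\rho$, for $\rho\in\mathcal W$, fill an open subset of the moduli space of stable bundles with trivial determinant. Laumon \cite{Lau} proved that the bundles with no nonzero nilpotent Higgs field are dense in this moduli space. Choose $\rho\in\mathcal W$ such that $V_\rho$ is one of them.

The homogeneous polynomial map
\[
\det\,\colon\,H^0(X,\End_0V_\rho\otimes K_X)\,\longrightarrow\,H^0(X,K_X^2)
\]
then vanishes only at the origin. It is therefore a finite map between spaces of the same dimension, and its differential is invertible on a dense open set. The differential at $\Phi$ is $\delta\mapsto-\Tr(\Phi\,\delta)$. Take a small Higgs field $\Psi$ such that $\Phi_\rho+\Psi$ belongs to this open set. The holomorphic connection $\nabla^\rho+\Psi$ lives on the same stable bundle, and it differs from the unitary connection by $\Phi_\rho+\Psi$. Its monodromy is thus a regular representation in $\mathcal W$.
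\end{proof}

\section{Rigid curves on compact threefolds}\label{sec:main}

To pass to a compact quotient, we need a lattice containing $\rho(\pi)$ to which $u_\rho$ extends. We have no control over $u_\rho$, so we arrange that every representation of $\pi$ extends.

\begin{definition}
Let $\mathcal D\subset\mathcal Q$ be the set of all $\rho$ for which there are a torsion-free cocompact lattice $\Gamma\subset\SL(2,\C)$ containing $\rho(\pi)$, and a homomorphism
\[
r\,\colon\,\Gamma\,\longrightarrow\,\pi\qquad\text{with}\qquad r\circ\rho\,=\,{\rm Id}_\pi\, .
\]
\end{definition}

We shall use two classical theorems.
\begin{enumerate}
\item[(B)] (Brooks \cite{Br}.) A quasi-Fuchsian group has arbitrarily small quasiconformal deformations $H$ whose domain of discontinuity $\Omega$ admits an $H$--invariant circle packing. This means a locally finite $H$--invariant family of closed round discs in $\Omega$, with disjoint interiors, whose complementary components in $\Omega$ are curvilinear triangles.

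\item[(T)] (Thurston's hyperbolic Dehn filling \cite{Th}, \cite[Chapter E]{BP}.) Let $\Lambda_0\subset\PSL(2,\C)$ be a torsion-free lattice with cusps. There are homomorphisms $h_k\colon\Lambda_0\to\PSL(2,\C)$, converging to the inclusion, whose images are torsion-free cocompact lattices and whose kernels are normally generated by elements of cusp subgroups.
\end{enumerate}
Brooks used (B) to embed Kleinian groups in cocompact ones. The next proof follows his construction, while keeping track of a retraction. For the use of reflection groups to produce retractions, see also \cite{LR}.

\begin{proposition}\label{prop:dense}
The set $\mathcal D$ is dense in $\mathcal Q$.
\end{proposition}

\begin{proof}
By (B), it is enough to approximate a representation $\rho\in\mathcal Q$ whose image $H\subset\PSL(2,\C)$ admits an invariant circle packing. We identify $H$ with $\pi$.

Call the discs of the packing \emph{white}. For each complementary triangle, the circle through its three vertices bounds a disc containing the triangle; call these discs \emph{black}. A black disc is covered by its triangle and the three adjacent white discs, and its boundary meets their boundaries orthogonally. Discs of the same color have disjoint interiors. The interiors of all the discs cover $\Omega$, except for the points of tangency. Each point of tangency lies on two white circles and two black circles.

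Remove from $\Hy^3$ the open half-spaces bounded at infinity by the white and the black discs. What remains is a locally finite, $H$--invariant, right-angled polyhedron $P$, in which two faces sharing an edge have different colors. Its ideal vertices are the points of tangency. Since $(\Hy^3\cup\Omega)/H$ is compact, the quotient $P/H$ is the union of a compact set and finitely many rectangular cusps, and it has finite volume.

By Poincar\'e's polyhedron theorem, the reflections in the faces of $P$ generate a right-angled Coxeter group $W$ with fundamental domain $P$. The group generated by $W$ and $H$ is therefore a discrete group of finite covolume, of the form
\[
\Lambda\,=\,W\rtimes H\, .
\]
Let $r_0\colon\Lambda\to H=\pi$ be the projection.

Define a homomorphism $\Lambda\to(\Z/2\Z)^2$ by sending white reflections to $(1,0)$, black reflections to $(0,1)$, and $H$ to zero. Its kernel $\Lambda_0$ contains $H$ and preserves orientation. An element of finite order in $\Lambda$ lies in $W$, and so it is conjugate into a subgroup generated by at most one reflection of each color, these reflections commuting. Such a subgroup injects into $(\Z/2\Z)^2$. Hence $\Lambda_0$ is a torsion-free lattice in $\PSL(2,\C)$.

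Every cusp of $\Lambda_0$ is a $\Lambda$--translate of an ideal vertex of $P$. The four reflections at such a vertex generate a group acting cocompactly on a horosphere. So each cusp subgroup of $\Lambda_0$ has a subgroup of finite index contained in $W$. As $\pi$ is torsion-free, $r_0$ is trivial on all cusp subgroups.

Now take $h_k$ as in (T). Then $r_0$ factors through the cocompact lattice $\overline\Gamma_k=h_k(\Lambda_0)$. We get homomorphisms $r_k\colon\overline\Gamma_k\to\pi$ such that $r_k\circ h_k$ is the identity on $\pi$.

It remains to lift to $\SL(2,\C)$. For large $k$, the restriction $h_k|_\pi$ has a lift $\rho_k\in\mathcal Q$, with $\rho_k\to\rho$: lift the standard generators close to their images under $\rho$, and note that the relator is then sent to an element of $\{\pm{\rm Id}\}$ close to ${\rm Id}$. The torsion-free discrete group $\overline\Gamma_k$ also has a lift $s\colon\overline\Gamma_k\to\SL(2,\C)$ \cite{Cu}. The two lifts $s\circ h_k|_\pi$ and $\rho_k$ differ by a character $\chi\colon\pi\to\{\pm1\}$. After multiplying $s$ by $\chi\circ r_k$, they coincide. The lattice $s(\overline\Gamma_k)$ then shows that $\rho_k\in\mathcal D$.
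\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be any compact connected Riemann surface of genus $g\geq2$. There exist a torsion-free cocompact lattice $\Gamma\subset\SL(2,\C)$, a homomorphism $u\colon\Gamma\to\SU(2)$, and a holomorphic embedding
\[
f\,\colon\,X\,\longrightarrow\,M(\Gamma,u)
\]
such that $f_*\colon\pi_1(X)\to\Gamma$ is injective and the normal bundle $N$ satisfies
\[
H^0(X,N)\,=\,0\,=\,H^1(X,N)\, .
\]
In particular, $X$ is an infinitesimally rigid curve on a compact complex threefold with trivial canonical bundle.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:embedding}, Proposition \ref{prop:regular} and Proposition \ref{prop:dense}, there is a regular representation $\rho\in\mathcal U\cap\mathcal D$. Let $\Gamma_1$ be a torsion-free cocompact lattice containing $\rho(\pi)$, with a homomorphism $r\colon\Gamma_1\to\pi$ such that $r\circ\rho={\rm Id}_\pi$. Define
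\[
u\,:=\,u_\rho\circ r\,\colon\,\Gamma_1\,\longrightarrow\,\SU(2)\, .
\]
In terms of the action \eqref{eq:action}, the identity \eqref{eq:F} becomes
\[
F_\rho(\gamma z)\,=\,\rho(\gamma)\cdot F_\rho(z)\, .
\]

We remove the possible double points by passing to a subgroup of finite index. Let $C\subset\Hy$ be a compact set which surjects onto $X$. By Lemma \ref{lem:quotient}, the set
\[
S\,=\,\{\lambda\in\Gamma_1\setminus\rho(\pi)\,\mid\,(\lambda\cdot F_\rho(C))\cap F_\rho(C)\neq\emptyset\}
\]
is finite. For $\lambda\in S$ we have $\lambda\neq\rho(r(\lambda))$. The group $\Gamma_1$ is finitely generated and linear, hence residually finite. So there is a homomorphism $p$ from $\Gamma_1$ to a finite group such that $p(\lambda)\neq p(\rho(r(\lambda)))$ for all $\lambda\in S$. Put
\[
\Gamma\,:=\,\{\lambda\in\Gamma_1\,\mid\,p(\lambda)=p(\rho(r(\lambda)))\}\, .
\]
This subgroup has finite index in $\Gamma_1$, contains $\rho(\pi)$, and is disjoint from $S$.

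The map $F_\rho$ descends to a holomorphic map $f\colon X\to M(\Gamma,u)$, which is an immersion by Theorem \ref{thm:embedding}. Suppose that $z,w\in C$ have the same image in $M(\Gamma,u)$. Then $\lambda\cdot F_\rho(z)=F_\rho(w)$ for some $\lambda\in\Gamma$. Since $\lambda\notin S$, we have $\lambda=\rho(\gamma)$ with $\gamma\in\pi$, and therefore $F_\rho(\gamma z)=F_\rho(w)$. As $F_\rho$ is injective, this gives $\gamma z=w$. Hence $f$ is an embedding.

The homomorphism $f_*$ is $\rho$, which is injective. The assertion on $N$ is Lemma \ref{lem:normal}, and the canonical bundle of $M(\Gamma,u)$ is trivial by Lemma \ref{lem:quotient}.
\end{proof}

If one asks only for a map, a single lattice serves for almost all curves of a given genus. Let $\mathcal T_g$ denote the Teichm\"uller space.

\begin{corollary}\label{cor:onelattice}
For every $g\geq2$ there are a torsion-free cocompact lattice $\Gamma\subset\SL(2,\C)$ and a proper closed analytic subset $Z\subset\mathcal T_g$ with the following property. For each $Y\in\mathcal T_g\setminus Z$ there are a homomorphism $u\colon\Gamma\to\SU(2)$ and a holomorphic map $Y\to M(\Gamma,u)$ which is injective on fundamental groups.
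\end{corollary}

\begin{proof}
Take $\rho$, $\Gamma$ and $r$ from the proof of Theorem \ref{thm:main}, for some marked $X$ of genus $g$. The representation $\rho$ defines a holomorphic bundle on the universal curve over $\mathcal T_g$. The set $Z$ of points over which this bundle is not stable is closed and analytic \cite{NS}, and it does not contain $X$. For $Y\notin Z$, apply the construction of Section \ref{sec:flat} on $Y$, and compose the resulting unitary representation with $r$.
\end{proof}

\section{The homogeneous quotients}\label{sec:homog}

For trivial $u$, the threefold $M(\Gamma,u)$ is the homogeneous space $\Gamma\backslash\SL(2,\C)$. The following elementary observation shows that Theorem \ref{thm:main} fails in this class. In particular, the dense set of curves obtained in \cite{LM} is meagre.

\begin{proposition}\label{prop:homog}
Let $g\geq2$. Outside a countable union of proper closed analytic subsets of $\mathcal T_g$, a curve has no nonconstant holomorphic map to $\Gamma\backslash\SL(2,\C)$, for any cocompact lattice $\Gamma$.
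\end{proposition}

\begin{proof}
A nonconstant map $X\to\Gamma\backslash\SL(2,\C)$ lifts to a holomorphic map $F\colon\Hy\to\SL(2,\C)$ with $F(\gamma z)=\rho(\gamma)F(z)$, for some $\rho\colon\pi\to\Gamma$. The representation $\rho$ is nontrivial, since otherwise the entries of $F$ would be holomorphic functions on $X$. The columns of $F$ trivialize $V_\rho$.

By local rigidity, every cocompact lattice is conjugate into $\SL(2,\overline{\mathbb Q})$ \cite[Chapter 3]{MR}. So only countably many $\rho$ occur up to conjugation. It suffices to fix a nontrivial $\rho$ and to show that the curves on which $V_\rho$ is trivial lie in a proper closed analytic subset of $\mathcal T_g$.

They lie in the closed analytic subset defined by $h^0(V_\rho)\geq2$. Suppose that this subset is all of $\mathcal T_g$, and that $V_\rho$ is trivial on $X$. Then $h^0(V_\rho)=2$ near $X$. By Grauert's theorem, the trivialization extends to the universal curve $\mathcal X$ over a neighborhood of $X$. In this trivialization, the flat connection is given by a matrix of holomorphic $1$--forms on $\mathcal X$. As $\rho$ is nontrivial, some entry restricts to a nonzero form $\alpha\in H^0(X,K_X)$.

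Since $\alpha$ extends to $\mathcal X$, its cup product with every Kodaira--Spencer class vanishes in $H^1(X,\mathcal O_X)$. These classes fill $H^1(X,TX)$. Hence $\alpha^2$ pairs to zero with all of $H^1(X,TX)$, and Serre duality gives $\alpha^2=0$. This is a contradiction.
\end{proof}

\end{document}
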